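\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\stated}[2]{\medskip\noindent{\bf #1.} {\itshape #2}\medskip}

\begin{document}
\title[Lifting surfaces with small $c_1^2$]{Lifting Surfaces of General Type with
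Small $c_1^2$ from Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $2$ we construct simply connected surfaces of general type
with $K^2=3\chi-2$ that do not lift to characteristic zero. They carry pencils
of genus $2$, and we prove that every surface with such a pencil and
$K^2\le3\chi-5$ does lift. Finally, we show that a special Horikawa surface
lifts to both complex deformation types. Hence the reduction modulo $2$ of a
simply connected surface does not determine its homeomorphism type.
\end{abstract}
\maketitle

\section*{Introduction}

In 1961, Serre \cite{Se} found smooth projective varieties that do not lift to
characteristic zero. Surfaces of general type with this property are known as
well, for instance among Raynaud's surfaces \cite{Ra} and from Vakil's theorem
on Murphy's law \cite{Va}.

Surfaces with small $K^2$ behave better. Liedtke \cite{Li1} established
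Noether's inequality $K^2\ge2p_g-4$ in all characteristics and showed that the
surfaces attaining it, the {\em Horikawa surfaces}, lift. In \cite{Li2} he did
the same for $K^2=2p_g-3$, and proved that all surfaces with $K^2<3p_g-7$ are
birationally double covers of ruled surfaces. The delicate prime in this work
is $2$. This raises the question of how far from the Noether line lifting
persists. We show that it breaks down at slope $3$.

\stated{Theorem \ref{nonlift}}{For all integers $\chi$ and $K^2$ with
$$3\chi-2\,\le\,K^2\,\le\,\tfrac{10}{3}\chi-7$$
there is a unirational and algebraically simply connected minimal surface of
general type in characteristic $2$ with these invariants that deforms over no
local Artin ring in which $2\ne0$. The same holds for its canonical model.}

Every $\chi\ge15$ occurs. We know of no earlier non-liftable surface of general
type with $K^2<4\chi$. Our surfaces are inseparable double covers whose
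structure sheaf is a non-split extension. The trace shows that $2$ annihilates
the extension class on every deformation, and we arrange that this class is
part of a basis of a free module.

The examples have a {\em pencil of genus $2$}, by which we mean a morphism to
$\PP^1$ whose general fibre is integral of arithmetic genus $2$. For such
surfaces the bound $3\chi-2$ is optimal, up to an error of at most two.

\stated{Theorem \ref{lifting} and Corollary \ref{numerical}}{A minimal surface
of general type in characteristic $2$ lifts to characteristic zero in each of
the following cases:
\begin{enumerate}
\item it has a pencil of genus $2$ and $K^2\le3\chi-5$;
\item its first Betti number vanishes and $3K^2\le8\chi-35$.
\end{enumerate}}

We make no assumption on the singular fibres or on separability. The
deformation spaces can be obstructed, and the proof shows that they are
nevertheless flat complete intersections over the Witt ring.

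We also ask whether lifts are unique up to deformation. Over the complex
numbers, Horikawa surfaces with $K^2=8r-8$, $r\ge3$, fall into two deformation
types \cite{Ho1}: the {\em special} ones, with canonical image $\FF_{2r}$, and
the {\em general} ones. For even $r$ the special surfaces are spin and the
general ones are not. For odd $r$ they are diffeomorphic, by a recent preprint
of Akhmedov and Katzarkov \cite{AK}. Rana and Rollenske \cite{RR} joined the
two types through non-normal stable surfaces. In characteristic $2$ they are
joined through smooth surfaces.

\stated{Theorem \ref{twolifts}}{Every special Horikawa surface in
characteristic $2$ has a special lift and a general lift. In particular, there
is a smooth projective surface over $\overline{\FF}_2$ with two smooth
projective lifts whose complex fibres are simply connected and not
homeomorphic.}

By a theorem of Joe and Kim \cite{JK}, the last assertion is false in every odd
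characteristic.

We do not decide the lines $K^2=3\chi-4$ and $K^2=3\chi-3$. Nor do we treat
irrational pencils, or pencils of genus $3$, which appear from slope $8/3$ on.
Thus, for large $\chi$, the critical slope is exactly $3$ for pencils of genus
$2$, and it lies between $8/3$ and $3$ for arbitrary surfaces with $b_1=0$.

Our descriptions of pencils of genus $2$ are modelled on the complex theory of
Horikawa \cite{Ho2}, Xiao \cite{Xi}, and Catanese and Pignatelli \cite{CP}. The
view of double covers as torsors is Ekedahl's \cite{Ek}. Lifting by counting
dimensions is a classical method, see \cite{De}.

\section{Flat double covers}

Throughout, $k$ is algebraically closed of characteristic $2$. A minimal
surface of general type {\em lifts} if its canonical model is the special fibre
of a flat projective scheme over a finite extension of $W(k)$. By \cite{Ar},
the surface itself then lifts as an algebraic space over a further extension.

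\begin{Definition}
A {\em cover} is a finite flat morphism $\pi:X'\to Y$ of degree $2$, where $Y$
is a smooth projective rational surface and $X'$ has at worst Du Val
singularities. We define $L$ by $\OO(-L)=\pi_*\OO_{X'}/\OO_Y$.
\end{Definition}

We have $K_{X'}=\pi^*(K_Y+L)$ and $\chi(\OO_{X'})=2+\frac12L(L+K_Y)$. Locally,
a cover is given by
$$z^2+hz=f,\qquad h\in\OO(L),\quad f\in\OO(2L).$$
Here $z$ is a coordinate on a torsor under $\OO(L)$, whose class in $H^1(L)$ is
the extension class of $\pi_*\OO_{X'}$. Over any base, the trace shows that $2$
annihilates this class. Over $k$, replacing $z$ by $z+\eta$ fixes $h$ and adds
$\eta^2+h\eta$ to $f$. So $h$ is a global section, whereas $f$ need not be.

We call a smooth rational curve $E\subset Y$ {\em wild} if $h|_E=0$ and $f|_E$
is a square.

\begin{Lemma}\label{wild}
If a smooth rational curve $E$ is not wild then $LE\ge0$, and $LE\ge1$ if $E$
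meets a wild curve. If $B$ is a sum of wild curves with simple normal
crossings, then $(2L-B)E\ge0$ for every component $E$ of $B$.
\end{Lemma}

\begin{proof}
If $E$ is not wild, then either $h|_E$ is a non-zero section of $\OO_E(L)$,
which vanishes on all wild curves, or $d(f|_E)$ is a non-zero section of
$\omega_E(2L)$.

The square roots of $f$ on the components of $B$ agree at the nodes. So we may
choose $z$ such that $f$ lies in the ideal $I$ of $B$. Then $f$ is well defined
modulo $I^2$ and gives a section of $\OO_B(2L-B)$. As $X'$ is normal, this
section vanishes on no component.
\end{proof}

\begin{Lemma}\label{models}
Let $X$ be a minimal surface of general type. Every rational subfield of index
$2$ in $k(X)$ comes from a cover. If $G$ is a $(-1)$-curve on the base of a
cover and $LG\le1$, then contracting $G$ gives a cover again.
\end{Lemma}

\begin{proof}
Let $Y$ resolve the quotient of $X$ by the corresponding involution or
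foliation, and let $X'$ be the normalisation of $Y$ in $k(X)$. It is flat over
$Y$, hence Gorenstein, and its singularities are rational because it dominates
$X$.

Now contract a $(-1)$-curve $G$ on the base of any normal double cover, and let
$X_1$ be the induced normal double cover, with divisor $L_1$. Then $L=L_1-lG$
with $l=LG\ge0$, and $K_{X'}=K_{X_1}+(1-l)\pi^*G$. This proves the second
claim.
\end{proof}

Let $\cD$ be the sheaf of infinitesimal automorphisms
$\xi+(\gamma z+\eta)\partial_z$ of the torsor, where $\xi\in\Theta_Y$,
$\gamma\in\OO_Y$ and $\eta\in\OO(L)$. Let $\cV$ be the sheaf of perturbations
$\dot hz+\dot f$ of the equation, an extension of $\OO(L)$ by $\OO(2L)$. The
deformations of a cover, with varying $Y$, are governed by the complex
$\cC=[\cD\to\cV]$ in degrees $0$ and $1$, with differential
\begin{equation}\label{differential}
(\xi,\gamma,\eta)\,\mapsto\,(\dot h,\dot f)=(\xi h+\gamma h,\ \xi f+h\eta).
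\end{equation}
We put
$$v\,:=\,-\chi(\cC)\,=\,\chi(2L)-\chi(\Theta_Y)-1.$$
Dimensions of families are always dimensions of stacks, so that automorphisms
count negatively.

\begin{Proposition}\label{criterion}
Assume that $H^2(L)=H^2(2L)=0$ and that the stack of covers over $k$ has
dimension at most $v$ at $\pi$. Then the versal deformation ring of $\pi$ is a
flat complete intersection over $W(k)$, and $\pi$ lifts projectively over a
finite extension of $W(k)$.
\end{Proposition}

\begin{proof}
Let $h^i=\dim\mathbb H^i(\cC)$. Then $h^3=0$, and the versal ring $R$ is a
quotient of $W(k)[[x_1,\dots,x_{h^1}]]$ by $h^2$ equations. By assumption
$\dim R/2R\le v+h^0=h^1-h^2$. So these equations together with $2$ form a
regular sequence. Since $H^2(\OO_Y)=0$, an ample line bundle lifts and the
versal deformation is algebraisable.
\end{proof}

\section{Surfaces that do not lift}

We construct the examples from their relative canonical algebras. We fix
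integers $\lambda$ and $n$ with
\begin{equation}\label{range}
\lambda+3\,\le\,n\,\le\,(4\lambda-7)/3,
\end{equation}
so that $\lambda\ge16$, and put $a=\lambda+n$. Let
$V=\OO(\lfloor\lambda/2\rfloor)\oplus\OO(\lceil\lambda/2\rceil)$ on $\PP^1$.
Choose $n$ distinct points $p_i$ and quadrics $q_i\in\Sym^2V|_{p_i}$, each a
product of two independent linear forms.

Let $\cA=\bigoplus\cA_m$ be the algebra obtained from $\Sym V$ by adjoining
$y=q/t$ near each $p_i$, where $t$ is a local parameter and $q$ extends $q_i$.
Near $p_i$ it is $\OO[x_0,x_1,y]/(ty-q)$. We set
$$\cH=\cA_3(-a),\qquad\cF=\cA_6(-2a).$$
As $\deg\cA_3=6\lambda+2n$, we have $\chi(\cH)=2(\lambda-n+2)<0$.

\begin{Lemma}\label{general}
For general $(p_i,q_i)$ we have $H^0(\cH)=0$, and $\cF$ is ample.
\end{Lemma}

\begin{proof}
Both conditions are open on an irreducible parameter space, so we may check
them on different examples.

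Let $\gamma:C\to\PP^1$ be a smooth hyperelliptic curve of genus $r-1$, and let
$N$ be a general line bundle of degree $\lambda+r$ on $C$. Multiplication by
$m$ on the Jacobian is surjective, so $N^m$ is general for $1\le m\le6$. Hence
the degrees of the two summands of $\gamma_*N^m$ differ by at most one. Its
slope is $(m(\lambda+r)-r)/2$. In particular $\gamma_*N\cong V$, and
$C\subset\PP(V)$ is defined by some $q:\OO(\lambda-r)\to\Sym^2V$.

Take the $p_i$ outside the branch locus and $q_i=q(p_i)$. Filtering $\cA_m$ by
the order of vanishing along $C$ gives the quotients
$$\gamma_*N^{m-2j}\otimes\OO(j(\lambda-r+n)),\qquad0\le2j<m,$$
together with $\OO(\frac m2(\lambda-r+n))$ if $m$ is even.

For $\cH$ the slopes are $\lambda/2+r-n$ and $\lambda/2-r$. Both are at most
$-1$ if $r=\lceil\lambda/2\rceil+1$. For $\cF$ they are
$$\lambda-2n+\tfrac52r,\qquad\lambda-n+\tfrac12r,\qquad\lambda-\tfrac32r,\qquad
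\lambda+n-3r.$$
By \eqref{range}, all four are at least $1$ if
$r=\lfloor(2\lambda-2)/3\rfloor$.
\end{proof}

We take general data and a class $0\ne\eta\in H^1(\cH)$, represented by a
cocycle $\eta_{\alpha\beta}$. Since $H^1(\cF)=0$, there are local sections
$f_\alpha$ of $\cF$ with $f_\alpha+f_\beta=\eta_{\alpha\beta}^2$. They are
unique up to $H^0(\cF)$. We glue the algebras
$\cA[z_\alpha]/(z_\alpha^2-f_\alpha)$ by $z_\alpha=z_\beta+\eta_{\alpha\beta}$,
where $z_\alpha$ has weight $3$ and is twisted by $\OO(a)$. This gives a graded
algebra $\cR$ for which
\begin{equation}\label{extension}
0\to\cA_3\to\cR_3\to\OO(a)\to0
\end{equation}
has class $\eta$. Let $\varphi:\bar X=\operatorname{Proj}\cR\to\PP^1$.

\begin{Proposition}\label{example}
For general $f$, the surface $\bar X$ has only $A_1$-singularities. It is the
canonical model of a unirational and algebraically simply connected minimal
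surface $X$ with $\chi=\lambda-1$ and $K^2=2\lambda+n-8$.
\end{Proposition}

\begin{proof}
The locus $x_0=x_1=0$ consists of one point above each $p_i$. For general $f$
the coefficient $c$ of $y^3$ is non-zero there. In the chart $y=z$, the
equations $ty=q$ and $y^2=cy^3+\dots$ can be solved for $t$ and $y$. So $\bar X$
is smooth at these points.

Elsewhere, $\operatorname{Proj}\cA$ is smooth over $\PP^1$, with local
coordinates $(t,x)$, and $\bar X$ is given by $z^2=f(t,x)$. This is smooth or of
type $A_1$ unless the coefficients of $t$, $x$ and $tx$ in $f$ all vanish. As
$\cF$ is ample, $H^0(\cF)$ maps onto $\cF/t^2\cF$. So these are three
independent conditions, and a general $f$ fulfils them at no point. (Compare
the Bertini theorem in \cite[Section 2]{Li2}.)

Away from the $p_i$, the relative dualising sheaf of the double cover of
$\PP(V)$ is $\OO_{\bar X}(1)\otimes\det V(-a)$. Adjunction for the equation
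$ty=q$ contributes a factor $1/t$ at each $p_i$. Since $\lambda-a+n=0$, we get
$\omega_{\bar X/\PP^1}=\OO_{\bar X}(1)$, and $\cR$ is the relative canonical
algebra. The invariants follow by Riemann--Roch from $\deg\cR_1=\lambda$ and
$\deg\cR_2=3\lambda+n$. As $\cA_2(-4)$ is ample, so is $K_{\bar X}$.

Finally, $\bar X$ is purely inseparable over the normal rational surface
$\operatorname{Proj}\cA$. Hence it is unirational and simply connected, and
resolving the nodes preserves both properties.
\end{proof}

\begin{Theorem}\label{nonlift}
If $X$ or $\bar X$ has a flat deformation over a local Artin ring $R$ with
residue field $k$, then $2=0$ in $R$. The invariants of these surfaces run
through all pairs with $3\chi-2\le K^2\le\frac{10}3\chi-7$.
\end{Theorem}

\begin{proof}
The second assertion restates \eqref{range}. As $\bar X$ has rational
singularities, a deformation of $X$ blows down to one of $\bar X$. So let
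$\bar X_R$ be a deformation of $\bar X$. We have
$$H^1(\bar X,\varphi^*\Theta_{\PP^1})=H^0(V^\vee(2))=0,$$
and so $\varphi$ extends to a morphism $\bar X_R\to\PP^1_R$, which is flat.

Its relative canonical algebra $\tilde\cR$ is flat over $\PP^1_R$ and reduces
to $\cR$. Like $\cR$, it is therefore locally generated in weights $1,1,2,3$,
with one relation of weight $2$ and one relation of weight $6$ that is monic
quadratic in $z$. Thus $\tilde\cR$ is locally free of rank $2$ over the
subalgebra $\tilde\cA$ generated in weights at most $2$, and $\tilde\cA$ is a
flat deformation of $\cA$.

We obtain a deformation of \eqref{extension}. Its class $\tilde\eta$ lies in
$H^1(\tilde\cH)$ for a vector bundle $\tilde\cH$ deforming $\cH$. The trace
$\tilde\cR_3\to\tilde\cA_3$ is multiplication by $2$ on $\tilde\cA_3$, whence
$2\tilde\eta=0$.

On the other hand, $H^0(\cH)=0$ implies that $H^1(\tilde\cH)$ is a free
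$R$-module with reduction $H^1(\cH)$. Since $\eta\ne0$, the class $\tilde\eta$
belongs to a basis. Hence $2=0$.
\end{proof}

\section{Pencils of genus two}

We now prepare the proof of the lifting theorem. A cover together with a ruling
$g:Y\to\PP^1$, with fibre $F$, is called {\em standard} if $LF=3$ and $LG\ge2$
for all $(-1)$-curves $G$ in fibres. The canonical map of the generic fibre of a
pencil of genus $2$ has degree $2$. So by Lemma \ref{models} every such pencil
comes from a standard cover. We write $T=-K_{Y/\PP^1}$.

\begin{Proposition}\label{fibres}
A standard cover has the following properties.
\begin{enumerate}
\item There are an integer $a$ and a sum $B$ of $n$ disjoint wild $(-2)$-curves
in fibres such that $2L\sim3T+aF+B$ and $T^2=-2n$.
\item A reducible fibre has $2m+1$ components, $m$ of which lie in $B$. It is
either a reduced {\em chain} of $(-2)$-curves with a $(-1)$-curve at each end,
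or a {\em fork}, consisting of $2m$ $(-2)$-curves and one double $(-1)$-curve.
In particular, $T$ is nef on fibres.
\item The relatively minimal model of $X'$ has $\chi=a-n-1$ and $K^2=2a-n-8$.
Moreover, $\chi(L)=2a-4n+4$ and $TL=a-3n$.
\item $R^1g_*$ vanishes on $L-T$, $L$, $T$ and $3T$, and on $3T-\Gamma$ for
every section $\Gamma$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Contract $Y$ to a $\PP^1$-bundle $P$ on which the image of $L$ has least
self-intersection. Let $p_i$ be the centres of the blow-ups. Let $E_i$ and
$\mathcal E_i$ be the strict and total exceptional curves, and put
$l_i=L\mathcal E_i\ge0$. An elementary transformation replaces $l_i$ by
$3-l_i$, so the centres lying on $P$ itself have $l_i\le1$.

{\em Claim.} If $l_i\le1$, then $l_i=1$ and $E_i$ is wild and carries exactly
one later centre, which has $l=2$. Consequently $E_i^2=-2$ and $LE_i=-1$, and by
Lemma \ref{wild} the curve $E_i$ meets no other wild fibre component or section.

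We use descending induction on $i$. As the cover is standard, $E_i$ carries a
later centre. Let $p_j$ be the last one, so that $E_j$ meets $E_i$. Suppose
$l_j\le1$. Then $E_j$ is wild and $E_i$ is not, so $LE_i\ge1$. This contradicts
$LE_i\le l_i-1$. Hence $l_j\ge2$, so $LE_i<0$ and $E_i$ is wild. The claim now
follows from
$$0\le(2L-E_i)E_i=2l_i+1-\sum_{p_s\in E_i}(2l_s-1),$$
since all later centres have $l_s\ge1$.

In this situation $E_j$ is not wild, so $LE_j\ge1$. Hence $E_j$ carries at most
one centre, and that centre has $l=1$. Thus the $l_i$ alternate $1,2,\dots,1,2$
along unbranched sequences. This gives (1), with $B=\sum_{l_i=1}E_i$.

A fibre $E_0$ of $P$ carries at most two centres. Indeed, if $E_0$ is not wild,
three centres would all have $l=1$, so that $LE_0=0$ and $E_0$ meets a wild
curve. If $E_0$ is wild, the centres on it satisfy $\sum(2l_s-1)\le6$, and each
one with $l=1$ is followed by one with $l=2$ on $E_0$. This proves (2).

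Above $B$ lie $n$ disjoint $(-1)$-curves in the smooth locus of $X'$. After
their contraction, twice the canonical class comes from $T+(a-4)F$, which is nef
on fibres. Now (3) is a computation.

Finally, $L-2T$ is the sum of $\sum_{l_i=1}\mathcal E_i$ and of a divisor of
fibre degree $-1$ on $P$. So $R^1g_*$ vanishes on $L-2T$, as it does on $0$ and
on $-\Gamma$. Adding the relatively generated divisor $T$ preserves this
vanishing.
\end{proof}

{\em From now until the end of Section \ref{counting} we assume $a\ge2n$}, which
means $K^2\le3\chi-5$.

We call a chain with $m=1$ {\em simple}. Let $\nu$ be the number of
$(-2)$-curves in fibres that are not in $B$. A chain contributes $m-1$ to $\nu$
and a fork contributes $m$. So every non-simple fibre contributes at least $m/2$.
We put
$$\cM=g_*\OO(L-T),\quad\cT=g_*\OO(T),\quad\cH=g_*\OO(L),\quad
\cF=g_*\OO(2L)=g_*\OO(3T+aF).$$
Their generic fibres are the binary forms of degrees $1,2,3,6$ over $k(t)$. We
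have $\deg\cM=a-n$ and $\deg\cT=-2n$.

Let $\Gamma$ be a section, $e=-\Gamma^2=-T\Gamma$ and $u=B\Gamma$, so that
$2L\Gamma=a-3e+u$. Let $\kappa$ be the number of simple fibres in which $\Gamma$
misses $B$. We filter the four bundles by the order of vanishing along $\Gamma$
and write $\cH^j,\cF^j$ for the steps. We denote the degrees of the graded
pieces, starting with order $0$, as follows:
$$\cM:\ d,\ a-n-d;\qquad\cT:\ -e,\ -\delta,\ e+\delta-2n;\qquad
\cH:\ w_0,\dots,w_3;\qquad\cF:\ v_0,\dots,v_6.$$

\begin{Lemma}\label{section}
The following estimates hold.
\begin{enumerate}
\item $e\le a/2$ and $u\le\delta\le n$. If $\Gamma$ is not wild then
$3e\le a+u$. If $\Gamma$ is wild then $u=0$, $\delta\le2\nu$ and
$\kappa+2\nu\ge n$.
\item $v_0=a-3e$, \ $v_1\ge a-2e-\delta$, \
$v_2\ge a-e-\min(2\delta,2n-\delta)$.
\item $w_0\ge d-e$, \ $w_1\ge d-\delta$, \ $w_2\ge a-n-d-\delta$, \
$w_3\ge a-3n-d+e+\delta$.
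\item $2d\ge a-n-e+\kappa$, \ $w_2+w_3\le a-3n+2e-\kappa$, \
$2w_3\le a-3n+3e-\kappa$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A fibre contributes to $\delta$ the multiplicity of the component met by $\Gamma$
in the relative fixed part of $T-\Gamma$. In a reducible fibre, this is zero
exactly when that component is a $(-1)$-curve. The corresponding multiplicity
for $T-2\Gamma$ is at least as large. The two add up to $2m$, as one sees from
$\deg\cT$ after making all other fibres irreducible. So the contribution is at
most $m$.

If $\Gamma$ is not wild then $3e\le a+u\le3a/2$ by Lemma \ref{wild}. If it is
wild then it misses $B$, and $a-2e=(2L-\Gamma)\Gamma\ge0$. This gives (1).
Multiplying sections gives (2) and (3).

Let $A$ be a divisor with relative fixed part $A_0$. If $AF=0$ then
$2\deg g_*\OO(A)=T(A-A_0)$. If $AF=1$ then $\deg g_*\OO(A)=T(A-A_0)$, because
$A-A_0$ comes from a $\PP^1$-bundle. We apply this to $L-T-\Gamma$, $L-2\Gamma$
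and $L-3\Gamma$. In each of the $\kappa$ fibres, $A_0$ contains the component of
$B$ and hence the $(-1)$-curve met by $\Gamma$. So $TA_0\ge\kappa$, and (4)
follows.
\end{proof}

Next we locate $H^1(\cF)$. Write $\cT=\bigoplus\OO(t_i)$ with
$t_1\ge t_2\ge t_3$, and let $q_1,q_2,q_3$ be the corresponding basis of the
binary quadrics over $k(t)$.

\begin{Lemma}\label{support}
Let $\psi:\cF\to\OO(-1)$ be a homomorphism. If $q_1$ and $q_2$ are coprime,
then $\psi$ kills all multiples of $q_1$. If they have a common linear factor
$\ell$, then $\psi$ kills all multiples of $q_1\ell$.
\end{Lemma}

\begin{proof}
The monomial $q_iq_jq_l$ defines a map $\OO(a+t_i+t_j+t_l)\to\cF$, and
$a+t_1+t_2+t_3=a-2n\ge0$. So $\psi$ kills
$q_1\cdot\langle q_1,q_2\rangle\cdot\langle q_1,q_2,q_3\rangle$.
\end{proof}

Finally, we count surfaces $Y$ with prescribed curves. Put
$y=-\chi(\Theta_Y)-n$. For a section or an inseparable bisection $C$ put
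$\rho(C)=TC+1$. For a separable bisection put $\rho(C)=TC+p_a(C)+3$.

\begin{Lemma}\label{curves}
Let $C_i\subset Y$ be distinct sections or irreducible bisections with
$\sum C_iF\le3$. The tuples $(Y,C_i)$ with given fibre types, classes and
separability form a family of dimension at most $y+\sum\rho(C_i)$. If all $C_i$
are separable, we may subtract $\nu$ from this bound.
\end{Lemma}

\begin{proof}
Let $\Theta'$ be the sheaf of vector fields tangent to the components of the
reducible fibres. The deformations are governed by $[\Theta'\to\bigoplus N_{C_i}]$.
If all $C_i$ are separable, the vertical vector fields of the generic fibre map
onto the normal directions at these at most three points. So $\mathbb R^1g_*$ of
this complex is torsion, $\mathbb R^2g_*$ is zero, and $\mathbb H^2=0$. The
dimension is then $-\chi(\Theta')+\sum\chi(N_{C_i})=y-\nu+\sum\rho(C_i)$.

Now let $C_1$ be inseparable. Contract $Y$ to a $\PP^1$-bundle $P$ on which the
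image $\bar C_1$ has least self-intersection. Then $\bar C_1$ is smooth at all
centres. It is tangent to the fibres there, hence transversal to the section
$\bar C_2$, if there is one. So in each fibre at most one centre lies on both
curves, and we blow it up first.

The curve $\bar C_1$ is a section of the Frobenius pull-back of $P$, with normal
bundle of degree $T_P\bar C_1\ge0$. Hence $(P,\bar C_i)$ depends on at most
$-\chi(\Theta_P)+\sum(T_P\bar C_i+1)$ parameters. A centre lying on $\mu$ of the
curves adds at most $2-\mu$ parameters, and at most $1-\mu$ if it is not the
first in its fibre. At least $n$ centres are not first, and the bound follows.
\end{proof}

\section{Counting parameters}\label{counting}

This section contains the main estimate.

\begin{Theorem}\label{dimension}
At a standard cover with $a\ge2n$, the stack of covers over $k$ has dimension at
most $v$.
\end{Theorem}

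\begin{proof}
We pass to the geometric generic point of an irreducible component through the
given cover. The ruling and the $n$ exceptional curves on $X'$ deform, so $\chi$
and $K^2$ are unchanged. The generic cover is again standard: otherwise we could
contract it to a standard cover with smaller $n$, whereas $n=K^2-2\chi+6$. Any
extra structure on the generic cover spreads out to a family dominating the
component. So it suffices to bound the dimension of the family of covers
carrying that structure.

\medskip\noindent{\em Step 1: the basic inequality.}
The covers with given $(Y,L,h)$ are the torsors under the complex
$\OO(L)\to\OO(2L)$, $\eta\mapsto\eta^2+h\eta$. They form a stack of dimension
$\chi(\cF)-\chi(L)+c$, where $c$ is the dimension of the cokernel of
$$H^1(\cH)\to H^1(\cF),\qquad\eta\mapsto\eta^2+h\eta.$$
Write the dimension of the family of underlying triples $(Y,L,h)$ as
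$y-1+\chi(L)-s$. The term $-1$ accounts for the automorphisms of $L$. Since
$v=y-1+\chi(\cF)$, it suffices to show $c\le s$.

The kernel of $\eta^2+h\eta$ has dimension at most that of the kernel of $h\eta$,
which is its tangent space. It also has dimension at most that of the kernel of
$\eta^2$, as one sees from its points at infinity. Let
$\Psi=\Hom(\cF,\omega_{\PP^1})$. Serre duality and the Cartier operator give
$c\le\dim\Psi_h$ and $c\le\dim\Psi_{\rm ex}$, where
$$\Psi_h=\{\psi:\psi(h\cH)=0\},\qquad
\Psi_{\rm ex}=\{\psi:\psi(\eta^2)\in k(t^2)\,dt\text{ for all cubics }\eta\}.$$

Let $D$ be the zero scheme of $h$ on the generic fibre. We identify closed
points of that fibre with horizontal curves. We have the following bounds:
$$\begin{array}{lll}
\text{(a)}&D\text{ \'etale}&s\ge0\\
\text{(b)}&D\text{ three distinct sections, or a section and an inseparable bisection}&s\ge a-n\\
\text{(c)}&D\text{ a section and a separable bisection }U&s\ge a-n-p_a(U)-1\\
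\text{(d)}&D=2\Gamma'+\Gamma,\ \Gamma'\ne\Gamma,\ e=-\Gamma^2&s\ge\frac12(3a-5n+e)+\nu\\
\text{(e)}&h=0,\text{ with any }C_i\text{ as in Lemma \ref{curves}}&s\ge2a-4n+4-\sum\rho(C_i).
\end{array}$$
In case (a), the tuple $(Y,B,L,h)$ is unobstructed. This follows as in
Lemma \ref{curves}, using $R^1g_*\OO(L)=0$. The other bounds follow from that
lemma. Indeed, given $Y$ and $D$, the section $h$ lies in a space of dimension
$\sigma+1$, where $0\le2\sigma\le T(L-D)=a-3n-TD$.

Let $\Sigma$ be the smallest subscheme of the generic fibre such that all
$\psi\in\Psi$ factor through restriction to $\Sigma$. By Lemma \ref{support} it
has length at most $3$ and is supported on $\{q_1=0\}$. So
$U=(\Sigma\cap D)_{\rm red}$ has degree at most $2$.

\medskip\noindent{\em Step 2: $U$ has degree $2$.}
Then $U=\{q_1=0\}$. Put $b=-t_1$. As $T+bF-U$ is effective and vertical, we have
$TU\le2b-2n$. By duality $g_*\OO(U-T)$ has degree $p_a(U)+1$, so
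$0\le p_a(U)+1\le b$. We set
$$\mu=-a-\tfrac32(t_2+t_3)=3n-a-\tfrac32b.$$
Using $a\ge2n$, the bounds (b)--(e) give the following.
\begin{itemize}
\item If $h=0$ then $s\ge2\mu$, and $s\ge2\mu+b$ if $U$ is reducible.
\item If $h\ne0$ and $D$ is reduced then $s\ge\mu$, and $s\ge\mu+b$ if $U$ is
reducible.
\item If $D=2\Gamma_1+\Gamma_2$ and $e_i=-\Gamma_i^2$, then $e_1+e_2\ge2n-2b$,
and so
\begin{equation}\label{double}
s-\mu\,\ge\,\tfrac a4-\tfrac{e_1}2+\tfrac b2+\nu\,\ge\,\tfrac b2+\nu.
\end{equation}
\end{itemize}

Suppose first that $q_1$ and $q_2$ are coprime. It suffices to show $c\le\mu$. A
homomorphism $\cF\to\OO(-1)$ is determined by its values on $q_2^3$ and
$q_2^2q_3$, and these monomials have degree at least $-\mu$. So $\mu>0$ and
$\dim\Hom(\cF,\OO(-1))\le2\mu$.

If $U$ is \'etale, the squares span the sextics modulo $q_1$. As
$k(t^2)\cap t\,k(t^2)=0$, the sum $\Psi_{\rm ex}+t\Psi_{\rm ex}$ in
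$\Hom(\cF,\OO(-1))$ is direct. Hence $c\le\mu$. If $U$ is inseparable, the
squares form a $k(t)$-line modulo $q_1$. Every $\psi\in\Psi_{\rm ex}$ vanishes on
this line by linearity, and so is determined by its value on one of the two
monomials. Again $c\le\mu$.

Now suppose that $q_1$ and $q_2$ vanish on a common section $\Gamma$, and write
$U=\Gamma+\Gamma'$. With the notation of Lemma \ref{section} we have $e=-t_3$,
$\delta\le b$ and $-\Gamma'^2\le-t_2\le e$. Moreover,
$\Gamma'\subset\Sigma\subset2\Gamma+\Gamma'$. The restriction of $\psi$ to
$\cF^2$ is determined by $\psi(q_2^3)$, so $a+3t_2<0$ and $\mu>0$.

We filter $\Psi_{\rm ex}$ by restriction to $\cF^2\subset\cF^1$, and apply the
direct sum argument to the two outer steps. This gives
$$c\,\le\,\tfrac12(-a-3t_2)+h^1(\OO(v_1))+\tfrac12(3e-a)\,\le\,\mu+\epsilon,$$
where $\epsilon=\max(0,2e+\delta-a)\le\delta\le b$.

Only the case \eqref{double} remains. If $\Gamma$ is wild, then
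$\epsilon\le\delta\le b/2+\nu$. Otherwise $3e-b\le a$, and
$e+b=2n+t_2\le2a/3$. Hence $\frac52e+\frac12b\le\frac76a$, which implies
$\epsilon\le\frac a4-\frac e2+\frac b2$. As $e_1\le e$, we get $c\le s$ in both
cases.

\medskip\noindent{\em Step 3: reduction to a single section.}
From now on $U$ is empty or a section. Elements of $\Psi_h$ factor through
$\Sigma\cap D$. If $U$ is empty, and $h=0$ or $D$ is reduced, then $c=0\le s$. If
$U=\Gamma$ is a simple point of $D$ and $D$ is not \'etale, then
$c\le\max(0,3e-a)$. As $e\le a/2$, this is at most $s$ by (b) or (d).

In the remaining cases there is a section $\Gamma\supset U$ along which $h$
vanishes to order $j\ge1$, where we put $j=4$ for $h=0$. If $j=1$ then $D$ is
\'etale, and if $j=4$ then $U=\Gamma$. Here the count of Step 1 is too crude,
since it includes non-normal double covers. We use tangent spaces instead.

Let $B'=B+\Gamma$ if $L\Gamma<0$, and $B'=B$ otherwise. It consists of wild
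curves. We consider the deformations in characteristic $2$ that preserve
$\Gamma$, the components of the reducible fibres, the section of $\pi$ over
$B'$, and the vanishing of $h$ on $B+j\Gamma$. They are governed by the
subcomplex $\cC'=[\cD'\to\cV']$ of $\cC$ in which $\xi$ is tangent to all these
curves and
$$\eta\in\OO(L-B'),\qquad\dot h\in\OO(L-B-j\Gamma),\qquad\dot f\in\OO(2L-B').$$
For $j=4$ we require $\dot h=0$.

By Proposition \ref{fibres}, $R^1g_*\OO(2L-B')=0$. So $\mathbb R^2g_*\cC'$ is a
quotient of $R^1g_*\OO(L-B-j\Gamma)$, and it is zero for $j=4$. Since
$R^1g_*\cD'$ is torsion, we have $h^1(\mathbb R^1g_*\cC')\le\dim\Phi$, where
$$\Phi=\{\phi:g_*\cV'\to\omega_{\PP^1}\ \text{killing the image of }g_*\cD'\}.$$
The dimension of our component is at most $-\chi(\cC')+\dim\mathbb H^2(\cC')$.
By Riemann--Roch, this is at most
\begin{equation}\label{tangent}
v+\max(0,-L\Gamma)+\dim\Phi-s_j,\qquad s_j:=e-1+\nu+\chi(\cH/\cH^j).
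\end{equation}
Lemma \ref{section} gives
$$s_1\ge\nu+d,\qquad s_2\ge a-n-e+\kappa+\nu,\qquad
s_3\ge\tfrac12(3a-5n-e+\kappa)+\nu,\qquad s_4\ge e+\nu.$$
If $j=4$ then one of $v_0,v_1,v_2$ is negative, which forces $e>0$. So
$s_j\ge\nu$ in all cases.

On the generic fibre we write $\Gamma=\{x=0\}$, $h=\sum h_ix^i$ and
$f=\sum f_ix^i$. For $j\le2$ we have $h_2\ne0$. We apply \eqref{differential} to
the scaling of $z$ and to $x\partial_x$, $x^2\partial_x$ and $\partial_t$. This
shows that every $\phi\in\Phi$ kills
$$R_0=(h,0),\quad R_1=(h_2x^2,x\partial_xf),\quad R_2=(h_2x^3,x^2\partial_xf),\quad
R_3=(\partial_th,\partial_tf).$$
The first entries of $R_0,R_1,R_2$ span the generic fibre of $\cH^j$. Hence
$\phi$ is determined by its restriction $\psi$ to the pairs $(0,\dot f)$.

\medskip\noindent{\em Step 4: $L\Gamma\ge0$.}
Here $\psi\in\Psi_h$, so $\psi$ kills $\cF^{\min(j,3)}$. It is determined by its
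restriction to $\cF^1$. Indeed, if $\Gamma$ is wild then $v_0\ge0$. Otherwise
$\partial_tf_0\ne0$, and a combination of the $R_i$ has the form $(0,\dot f)$
with $\dot f(0)\ne0$.

So $\Phi=0$ if $j=1$. If $j\ge2$ and $f_1\ne0$, the relations $R_0,R_1,R_2$ again
give $\Phi=0$.

Let $j\ge2$ and $f_1=0$. This condition does not depend on the choice of $z$. We
claim that $\Gamma$ meets no component $E$ of $B$ lying in a chain. To see this,
choose $z$ such that $f$ vanishes on $E$. Then $f$ generates $\OO_E(2L-E)$.
Divide $f$ by a local parameter of the base and by the square of a local
generator of $\OO(L)$. The resulting function on $E$ has odd order exactly at
the two nodes of the fibre. Its logarithmic differential thus has two simple
poles and no zero. So $\Gamma\cap E\ne\emptyset$ would imply $f_1\ne0$.

Hence $\kappa$ counts all simple fibres and $u$ is at most the number of forks.
In particular $u\le\nu$. We have
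$\dim\Phi\le h^1(\OO(v_1))+h^1(\OO(v_2))$. From $3e\le a+u$ and
Lemma \ref{section} we get
$$-v_2\le e+\tfrac43n-a\le u,\qquad-v_1-v_2\le3e+2n-2a\le u,\qquad
-v_1\le2e+n-a.$$
So it suffices to show $s_j\ge2e+n-a$. For $j=2$ the difference is at least
$a-2n+\nu-u\ge0$. For $j=4$ it is at least $a-n-e\ge0$. For $j=3$ it is at least
$$\tfrac12\kappa+\nu-\tfrac16n-\tfrac56u,$$
and every fibre contributes a non-negative amount to this expression.

\medskip\noindent{\em Step 5: $L\Gamma<0$.}
Now $\Gamma$ is wild. We take $f_0=0$, and then $f_1\ne0$ by normality. We have
$-L\Gamma=(3e-a)/2\le e/2\le a/4$. From $\kappa+2\nu\ge n$ we obtain
$$\nu+d\ge\tfrac12(a-e),\qquad s_1,s_2,s_3\ge\tfrac a4,\qquad s_4\ge e.$$
So $s_j\ge-L\Gamma$.

The map $\psi$ is defined on $\cF^1$, and it extends to $\cF$ because $v_0<0$. It
kills $h\cH^1$, and hence $\cF^{\min(j+1,3)}$. For $j\ge3$, the relations $R_1$
and $R_2$ give $\Phi=0$, and we are done.

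Let $j\le2$. Since $R^1g_*\OO(L)=0$, the torsor has a coordinate $z_0$ locally
over $\PP^1$. For a local section $\dot h$ of $\cH^{j+1}$, the perturbation
$\dot hz_0$ is a section of $\cV'$ whose two entries vanish to order $j+1$ along
$\Gamma$. Hence $\phi$ induces a homomorphism $\cH^{j+1}\to\omega_{\PP^1}$. If
this homomorphism is zero, the relations $R_0,R_1,R_2$ give $\phi=0$. For $j=1$
it kills $\cH^3$, by $R_2$. Thus $\dim\Phi\le h^1(\OO(w_{j+1}))$. Finally,
Lemma \ref{section} gives
\begin{align*}
s_1+w_2&\,\ge\,\nu+a-n-\delta\,\ge\,a-\tfrac32n\,\ge\,\tfrac a4,\\
s_2+w_3&\,\ge\,e+\nu+w_0+w_1+w_3\,\ge\,\nu+d+a-3n+e\,\ge\,\tfrac e2.
\end{align*}
So \eqref{tangent} is at most $v$ in this last case too.
\end{proof}

\section{Lifting to characteristic zero}

\begin{Theorem}\label{lifting}
Let $X$ be a minimal surface of general type over $k$ with a pencil of genus
$2$. If $K_X^2\le3\chi(\OO_X)-5$ then $X$ lifts.
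\end{Theorem}

\begin{proof}
The pencil comes from a standard cover $X'\to Y$ with $a\ge2n$. As $LF>0$, we
have $H^2(L)=H^2(2L)=0$. By Theorem \ref{dimension} and
Proposition \ref{criterion}, the surface $X'$ lifts projectively. Its $n$
exceptional curves lift and can be contracted. On the special fibre of the
resulting family, high multiples of the canonical class are globally generated
and have no $H^1$. They define a lift of the canonical model.
\end{proof}

Closer to the Noether line the pencil exists automatically, as it does over the
complex numbers.

\begin{Corollary}\label{numerical}
A minimal surface $X$ of general type over $k$ with $b_1=0$ and
$3K^2\le8\chi-35$ has a pencil of genus $2$, and lifts.
\end{Corollary}

\begin{proof}
Noether's inequality gives $\chi\ge9$ and $K^2\ge12$. Since $K^2<3p_g-7$, the
canonical map has degree $2$ onto a ruled surface \cite[Theorem 1.5]{Li2}. That
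surface is rational as $b_1=0$. By Lemma \ref{models} we obtain a cover with
$LG\ge2$ for all $(-1)$-curves $G$.

Let $K_Y+L=P+N$ be the Zariski decomposition, so that $K_X^2=2P^2$. Suppose that
$N$ contains a $(-1)$-curve $G$. On the minimal resolution of $X'$, its pull-back
is effective, exceptional over $X$, and of square $-2$. Such a divisor has
canonical degree at most $0$, which contradicts $LG\ge2$. Hence $K_YN\ge0$, and
so $\chi\le2+\frac12P(P-K_Y)$. Our assumption now gives
$$P(P+2K_Y)\le-\tfrac{19}2.$$

Contracting a $(-1)$-curve with $PG<2$ preserves this inequality and the nefness
of $P$. So the minimal model programme for $P+2K_Y$ leads to $\PP^2$ or to some
$\FF_e$. On $\PP^2$ the left-hand side is at least $-9$, which is impossible.

On $\FF_e$ write $P=\frac\alpha2T+\beta F$, where $\beta\ge\alpha e/2$. The
inequality reads $(\alpha-2)(\beta-2)\le-\frac34$. This forces $\alpha<2$, after
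exchanging the rulings of $\FF_0$ if necessary. The ruling thus induces a pencil
$|C|$ on $X$ with $K_XC=2\alpha\le3$. The index theorem gives $C^2=0$, and then
$K_XC=2$.
\end{proof}

\section{Two lifts of a Horikawa surface}

We end by applying flatness on the Noether line itself. Let $r\ge3$. A Horikawa
surface with $K^2=8r-8$ is {\em special} if its canonical image is $Y=\FF_{2r}$.
By \cite[Section 3]{Li1}, its canonical model is then a cover of $Y$ with
$L=3\Delta+5rF$, where $\Delta$ is the negative section. This cover is standard,
with $n=0$ and $a=4r$.

Over the complex numbers, the special surfaces form one deformation type, and
those with canonical image $\FF_d$, $d<2r$, form the other. All of them are
simply connected. For even $r$, exactly the special ones have an even
intersection form. These results are due to Horikawa \cite{Ho1}.

\begin{Theorem}\label{twolifts}
Every special Horikawa surface over $k$ has lifts of both deformation types. For
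even $r\ge4$ and $k=\overline{\FF}_2$, a general one has two smooth projective
lifts whose complex fibres are simply connected and not homeomorphic.
\end{Theorem}

\begin{proof}
Restriction to $\Delta$ gives isomorphisms
$$H^1(L)\cong H^1(\Delta,\OO(-r)),\qquad H^1(2L)\cong H^1(\Delta,\OO(-2r)).$$
As $h|_\Delta=0$, multiplication by $h$ is zero on $H^1(L)$. Squaring, on the
other hand, is injective. The class $\eta$ of the cover satisfies
$\eta^2+h\eta=0$, so $\eta=0$. Hence $h$ and $f$ are global sections. Lifting them
to $\FF_{2r}$ over $W(k)$ gives a special lift.

For $0\ne\eta_1\in H^1(L)$, the class $\varepsilon\eta_1$ satisfies the same
equation over $k[\varepsilon]/(\varepsilon^2)$. So the cover has a first order
deformation with non-zero extension class.

Let $R$ be the versal deformation ring. It is flat over $W(k)$ by
Theorem \ref{dimension} and Proposition \ref{criterion}. Since $h^0(\Delta)=1$,
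the locus over which $\Delta$ deforms is defined by an ideal $I\subset R$.

Suppose that the cover is special at all closed points of
$\operatorname{Spec}R[1/2]$. At such a point the negative section is a connected
component of the branch divisor, so it extends over all infinitesimal
neighbourhoods. Hence $I[1/2]=0$, and flatness gives $I=0$.

Thus $\Delta$ deforms over $R$, and restriction to $\Delta$ shows that $H^1(L)$
is a free $R$-module. The versal extension class is annihilated by $2$, so it
vanishes by flatness. This contradicts the first order deformation found above.
Therefore some lift is a double cover of $\FF_d$ with $d<2r$.

Finally, the cover is smooth for general $h$ and $f$. Along $\Delta$ this holds
because $f$ generates $\OO_\Delta(2L-\Delta)$. A singularity above any other
point imposes three conditions on $(h,f)$. So in general the surface equals its
canonical model, and both lifts are smooth and projective. For even $r$ their
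intersection forms have different parity.
\end{proof}

\begin{Remark}
The vanishing of $H^1(L)$ asserted in Section 3 of the arXiv version of
\cite{Li1} fails for special Horikawa surfaces. As we have just seen, these
covers split nevertheless. It is this non-zero group that produces the second
lift.
\end{Remark}

\end{document}
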